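\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Pro}{\mathcal{P}}
\newcommand{\Psym}{\mathcal{P}^{\mathrm{sym}}}
\newcommand{\Pisym}{\Pi^{\mathrm{sym}}_N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Entropy-transport with repulsive cost by transposition]
{$\Gamma$-convergence of Entropy-Transport with repulsive cost by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gerolin, Kausamo and Rajala that, on a
Polish space, the multi-marginal entropy-transport functional with a repulsive
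cost $\Gamma$-converges to the transport cost. The part of a coupling that lies
near the diagonal or near infinity is removed in one step, by transposing a
random $N\times N$ matrix whose rows are drawn from the coupling.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limit as $\varepsilon\to0$ of the entropy-transport
functional
\begin{equation}\label{eq:intro}
C_\varepsilon[\gamma]
=\int_{X^N}\sum_{1\le i<j\le N}f(d(x_i,x_j))\,\d\gamma+\varepsilon E[\gamma].
\end{equation}
Here $(X,d,\mm)$ is a Polish metric measure space, $\gamma$ is a symmetric
probability measure on $X^N$ with prescribed marginal $\mu=\rho\mm$, and $E$ is
the entropy. The interaction $f$ is decreasing and blows up at the origin. The
model case is the Coulomb interaction $f(t)=1/t$ of Density Functional Theory,
where the entropy serves as a regularizer in numerical computations.

A. Gerolin, A. Kausamo and T. Rajala \cite[Theorem 3.1]{GKR} showed that
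$C_\varepsilon$ $\Gamma$-converges to $C_0$ when $\mu$ has finite entropy, gives
little mass to small balls, and satisfies a tail condition. We prove their
theorem, stated below as Theorem \ref{thm:main}, under the same hypotheses and
using only basic measure theory.

\subsection*{Example with two marginals}
The task is to approximate a coupling $\gamma$ of finite cost by couplings of
finite entropy, keeping the marginals exactly and the cost almost. On a small
box away from the diagonal, one may replace $\gamma$ by the product of its
marginals. Finitely many boxes leave a remainder, and there a product will not
do. For instance, if $X=\R$, $N=2$ and $f(t)=1/t$, then $\sigma\otimes\sigma$
has infinite cost for every nonzero measure $\sigma$.

Instead, given a pair $(y_1,y_2)$ in the remainder, draw a partner $(w_1,w_2)$
from $\gamma$, conditioned to lie outside the remainder and to have $w_1$ far
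from $y_1$ and $w_2$ far from $y_2$. Then replace the two rows of
\[
\begin{pmatrix}y_1&y_2\\ w_1&w_2\end{pmatrix}
\]
by its two columns. The four points are the same, so after symmetrization the
marginal is unchanged. Each new pair is well separated, so its cost is bounded
above. Its two points come from different rows, so its law has a bounded density
with respect to $\mu\otimes\mu$.

\subsection*{Organization of the paper}
Section \ref{sec:setting} fixes the hypotheses and proves two standard facts
about the entropy and the cost. The $\Gamma$-convergence is stated and proved in
Section \ref{sec:gamma}.

\subsection*{Strategy of the proof and comparison with the original one}
The liminf inequality is a matter of lower semicontinuity. For the limsup
inequality we keep the outline of \cite{GKR}: split $\gamma$ into a core and a
remainder, borrow a little mass from the core to recouple the remainder,
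approximate the core by blocks, and slow the resulting sequence down.

The simplification is in the recoupling. In \cite{GKR}, mass is reserved near
two chosen points of the support. The remainder is coupled with the first
reserve, what is left of the first is coupled with the second, and what is left
of the second is coupled with itself. The approximation is a sum of four
measures and depends on four small parameters and a compact set. Here the three
recouplings are replaced by the $N\times N$ version of the example above, Lemma
\ref{lem:transpose}, whose proof is a union bound. The lemma applies to any
Borel set of small measure, and the separation it provides depends only on $\mu$
and $N$. Thus there are no scales to balance against the singularity of $f$, and
no compact set or neighbourhood of the diagonal has to be chosen. One parameter
remains, and a single inequality gives both the narrow convergence and the bound
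on the cost.

\medskip
\noindent\emph{Related works:}
For attractive costs, the limit $\varepsilon\to0$ goes back to T. Mikami
\cite{Mik} and C. L\'eonard \cite{Leo}. We take the block approximation from
G. Carlier, V. Duval, G. Peyr\'e and B. Schmitzer \cite{CDPS}; see also
M. Nutz's notes \cite[Section 5]{Nutz} for real-valued continuous costs on
Polish spaces. C. Brizzi, L. De Pascale and A. Kausamo \cite{BDK} study the
convergence of minima and minimizers for singular costs by duality. They assume
a uniform bound on the integrals of the cost against the marginals, which fails
for the Coulomb cost on the line. We know of no proof of Theorem \ref{thm:main}
in its full generality other than that of \cite{GKR}.

The idea of exchanging coordinates between one bad configuration and $N-1$
others is due to L. De Pascale \cite{DeP} and to G. Buttazzo, T. Champion and
L. De Pascale \cite[Lemma 2.3 and Theorem 2.4]{BCD}. They use it near $N$ fixed
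points to show that optimal plans avoid the diagonal. Condition (A) below and
its use in a union bound also come from \cite{BCD}. What we add is to choose the
$N-1$ partners at random. This treats all bad configurations at once, and
independence then supplies the bound on the density.

\section{The entropy and the repulsive cost}\label{sec:setting}

Throughout, $N\ge2$, $(X,d)$ is a Polish space with a $\sigma$-finite Borel
reference measure $\mm$, and $\mu=\rho\mm$ is a probability measure. We write
$\mm_N$ and $\mu_N$ for the $N$-fold products of $\mm$ and $\mu$. The space
$X^N$ carries the sup-metric, so that its balls are products of balls. All
measures are nonnegative, and their convergence is the narrow one, tested
against bounded continuous functions.

The symmetrization $\nu^S$ of a finite measure $\nu$ on $X^N$ is the average of
its images under the $N!$ permutations of the coordinates. Each marginal of
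$\nu^S$ is the average of the $N$ marginals of $\nu$. Let $\Psym(X^N)$ be the
set of probability measures with $\nu=\nu^S$, let $\Pi_N(\rho)$ be the closed
set of probability measures on $X^N$ whose marginals all equal $\mu$, and put
$\Pisym(\rho)=\Pi_N(\rho)\cap\Psym(X^N)$.

The interaction $f$ is assumed to satisfy
\begin{gather}
f\colon\left]0,\infty\right[\to\R\ \text{ is continuous and non-increasing},
\tag{F1}\\
f(0)=\lim_{t\to0+}f(t)=+\infty. \tag{F2}
\end{gather}
The cost $c(x)=\sum_{i<j}f(d(x_i,x_j))$ is then a continuous map from $X^N$ to
$\left]-\infty,+\infty\right]$. For $r>0$, it is at most $\binom N2f(r)$ outside
the set
\[
D_r=\{x\in X^N~|~d(x_i,x_j)<r\text{ for some }i\ne j\}.
\]
For $\gamma\in\Pi_N(\rho)$ and $\varepsilon>0$ we set
$C_\varepsilon[\gamma]=C_0[\gamma]+\varepsilon E[\gamma]$, where
\[
C_0[\gamma]=\int_{X^N}c\,\d\gamma,\qquad
E[\gamma]=\begin{cases}
\int_{X^N}\rho_\gamma\log\rho_\gamma\,\d\mm_N&\text{if }\gamma=\rho_\gamma\mm_N,\\
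+\infty&\text{if }\gamma\not\ll\mm_N.
\end{cases}
\]
The hypotheses on the marginal are $\rho\log\rho\in L^1_\mm(X)$ and
\begin{gather}
\lim_{r\to0}\sup_{x\in X}\mu(B(x,r))<\frac1{N(N-1)^2},\tag{A}\\
\int_{X\setminus B(o,r_0)}f(2d(x,o))\,\d\mu(x)>-\infty
\quad\text{for some }o\in X\text{ and }r_0>0.\tag{B}
\end{gather}
The next two lemmas are known; compare \cite[Section 2]{GKR} and
\cite[Proposition 3.1]{GKRdual}. We include their proofs for completeness.

\subsection{Bounds on the entropy functional}

\begin{lemma}\label{lem:entropy}
Suppose that $\rho\log\rho\in L^1_\mm(X)$, and let
$H=N\int_X\rho\log\rho\,\d\mm$. Every $\gamma\in\Pi_N(\rho)$ satisfies
$E[\gamma]\ge H$. If moreover $\gamma\le L\mu_N$ for a constant $L$, then
$E[\gamma]\le H+\log L$.
\end{lemma}

\begin{proof}
We may assume that $\gamma\ll\mm_N$. As $\gamma$ is concentrated on
$\{\rho>0\}^N$, we can write $\gamma=h\mu_N$, and
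$\log\rho_\gamma(x)=\log h(x)+\sum_i\log\rho(x_i)$ for $\gamma$-almost every
$x$. The last sum is $\gamma$-integrable with integral $H$. Hence
\[
E[\gamma]-H=\int_{X^N}\log h\,\d\gamma=\int_{X^N}h\log h\,\d\mu_N .
\]
This is nonnegative by Jensen's inequality, and at most $\log L$ if $h\le L$.
\end{proof}

\subsection{Lower semicontinuity of the coupling cost}

\begin{lemma}\label{lem:lsc}
Assume {\rm(F1)}, {\rm(F2)} and {\rm(B)}. Then the negative part of $c$ is
integrable for every $\gamma\in\Pi_N(\rho)$, and $C_0$ is lower semicontinuous
on $\Pi_N(\rho)$.
\end{lemma}

\begin{proof}
The function $g(x)=\max\{0,-f(2d(x,o))\}$ is real-valued and continuous. It is
bounded on $B(o,r_0)$, so $g\in L^1(\mu)$ by (B). From
$d(x,y)\le2\max\{d(x,o),d(y,o)\}$ we get $f(d(x,y))\ge-g(x)-g(y)$. Thus
$\tilde c(x)=c(x)+(N-1)\sum_ig(x_i)$ is nonnegative, which gives the first
claim. The second holds because, on $\Pi_N(\rho)$,
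\[
C_0[\gamma]=\sup_{k\ge1}\int_{X^N}\min\{\tilde c,k\}\,\d\gamma
-N(N-1)\int_Xg\,\d\mu
\]
is a supremum of continuous functionals.
\end{proof}

\section{The $\Gamma$-convergence of the regularized cost}\label{sec:gamma}

Let $(\tau_n)$ be a sequence of positive numbers tending to zero. Define
$\mathcal C_n=C_{\tau_n}$ and $\mathcal C=C_0$ on $\Pisym(\rho)$, and extend
these functionals by $+\infty$ to the rest of $\Psym(X^N)$.

\begin{theorem}[Gerolin--Kausamo--Rajala]\label{thm:main}
Assume that $f$ satisfies {\rm(F1)} and {\rm(F2)}, that $\mu=\rho\mm$ satisfies
{\rm(A)} and {\rm(B)}, and that $\rho\log\rho\in L^1_\mm(X)$. Then $\mathcal C$
is the $\Gamma$-limit of $(\mathcal C_n)$ in $\Psym(X^N)$.
\end{theorem}

Explicitly, the claim is that for each $\gamma\in\Psym(X^N)$
\begin{align}
\liminf_{n\to\infty}\mathcal C_n[\gamma_n]&\ge\mathcal C[\gamma]
\quad\text{for every sequence $\gamma_n\to\gamma$ in $\Psym(X^N)$},\tag{I}\\
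\limsup_{n\to\infty}\mathcal C_n[\gamma_n]&\le\mathcal C[\gamma]
\quad\text{for some sequence $\gamma_n\to\gamma$ in $\Psym(X^N)$}.\tag{II}
\end{align}

\subsection{Proof of condition (I)}
We may suppose that the lower limit is not $+\infty$ and, passing to a
subsequence that realizes it, that all $\gamma_n$ lie in the closed set
$\Pi_N(\rho)$. Then $\gamma\in\Pi_N(\rho)$. Lemma \ref{lem:entropy} gives
$\mathcal C_n[\gamma_n]\ge C_0[\gamma_n]+\tau_nH$, and (I) follows from Lemma
\ref{lem:lsc}.

\subsection{Removing a small set by transposition}
Since $N\binom N2\le N(N-1)^2$, Condition (A) lets us fix, once and for all, a
radius $r>0$ such that
\begin{equation}\label{eq:p}
p:=1-N\binom N2\sup_{x\in X}\mu(B(x,r))>0 .
\end{equation}
In the following lemma, $\alpha$ is the mass that will be taken out of $\gamma$,
and $\beta$ is the mass that will be put back.

\begin{lemma}\label{lem:transpose}
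Let $\gamma\in\Pi_N(\rho)$, and let $R\subset X^N$ be a Borel set with
$\gamma(R)\le p/(2N)$. There are measures $\alpha$ and $\beta$ on $X^N$, each of
mass $N\gamma(R)$, such that
\begin{enumerate}[\rm(i)]
\item $\gamma|_R\le\alpha\le\gamma$;
\item $\beta(D_r)=0$ and $\beta\le\frac{2N}p\,\mu_N$;
\item $\alpha^S$ and $\beta^S$ have the same marginals.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $z\in(X^N)^N$ as a matrix $(z_{ij})$ with rows $z_1,\dots,z_N\in X^N$.
Under $\gamma^{\otimes N}$ the rows are independent with law $\gamma$, and
therefore \emph{every column has law $\mu_N$}. Let
\[
G=\{z~|~z_2,\dots,z_N\notin R\text{ and no column of $z$ lies in }D_r\},
\]
and let $q(y)$ be the probability of $G$ when the first row is fixed to be $y$:
\[
q(y)=\int\one_G(y,z_2,\dots,z_N)\,\d\gamma(z_2)\cdots\d\gamma(z_N).
\]
The function $q$ is Borel by Fubini's theorem. There are $N\binom N2$ pairs of
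entries $z_{ij},z_{kj}$ with $i<k$ that share a column. With the first row
fixed, $z_{kj}$ still has law $\mu$ and is independent of $z_{ij}$. So the event
$d(z_{ij},z_{kj})<r$ has probability at most $\sup_x\mu(B(x,r))$, and a union
bound gives
\[
q(y)\ge p-(N-1)\gamma(R)\ge p/2\qquad\text{for every }y\in X^N .
\]
Now consider the measure on matrices
\begin{equation}\label{eq:theta}
\Theta:=\frac{\one_R(z_1)\one_G(z)}{q(z_1)}\,\gamma^{\otimes N}
\le\frac2p\,\one_R(z_1)\one_G(z)\,\gamma^{\otimes N},
\end{equation}
and add up its images under the row maps and under the column maps:
\[
\alpha=\sum_{i=1}^N(\mathtt{row}_i)_\sharp\Theta,\qquad
\beta=\sum_{j=1}^N(\mathtt{col}_j)_\sharp\Theta .
\]

The definition of $q$ gives $(\mathtt{row}_1)_\sharp\Theta=\gamma|_R$. In
particular, $\alpha$ and $\beta$ have mass $N\gamma(R)$. For $i\ge2$ we have
$z_i\notin R$ on $G$, so \eqref{eq:theta} yields
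\[
(\mathtt{row}_i)_\sharp\Theta\le\frac{2\gamma(R)}p\,\gamma|_{X^N\setminus R}
\le\frac1N\,\gamma|_{X^N\setminus R}.
\]
This proves (i). Again by \eqref{eq:theta}, each $(\mathtt{col}_j)_\sharp\Theta$
vanishes on $D_r$ and is at most $\frac2p\mu_N$, which proves (ii). Finally,
every marginal of $\alpha^S$ and of $\beta^S$ equals
$\frac1N\sum_{i,j}(z_{ij})_\sharp\Theta$.
\end{proof}

\subsection{Constructing the approximations}\label{sec:construction}
Fix $\gamma\in\Pisym(\rho)$ with $C_0[\gamma]<\infty$, so that
$c\in L^1(\gamma)$ by Lemma \ref{lem:lsc}. Let $0<\delta\le p/(2N)$.

Every point of $\{c<\infty\}$ is the centre of an open ball of diameter at most
$\delta$ on which $c$ is finite and oscillates by at most $\delta$. By
separability, countably many such balls cover $\{c<\infty\}$, which has full
$\gamma$-measure. Choose finitely many of them, $Q_1,\dots,Q_m$, so that the
remainder $R=X^N\setminus(Q_1\cup\dots\cup Q_m)$ satisfies $\gamma(R)\le\delta$.
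Let $\alpha$ and $\beta$ be given by Lemma \ref{lem:transpose}.

By (i), $\gamma-\alpha$ is a nonnegative measure that vanishes on $R$.
Restricting it to the disjoint sets $Q_k\setminus\bigcup_{l<k}Q_l$ and omitting
the pieces of mass zero, we obtain
\begin{equation}\label{eq:old}
\gamma=\alpha+\sum_kt_k\nu_k ,
\end{equation}
where $t_k>0$, $\sum_kt_k\le1$, and $\nu_k$ is a probability measure
concentrated on $Q_k$. Let $\hat\nu_k$ be the product of the $N$ marginals of
$\nu_k$. It is also concentrated on $Q_k$, because $Q_k$ is a product set. The
approximation is
\begin{equation}\label{eq:new}
\gamma^\delta=\Big(\beta+\sum_kt_k\hat\nu_k\Big)^S .
\end{equation}

\begin{lemma}\label{lem:admissible}
We have $\gamma^\delta\in\Pisym(\rho)$ and $E[\gamma^\delta]<\infty$.
\end{lemma}

\begin{proof}
Compare \eqref{eq:new} with the symmetrization of \eqref{eq:old}. By (iii) and
the definition of $\hat\nu_k$, the marginals agree term by term, so
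$\gamma^\delta\in\Pisym(\rho)$. Since $t_k\nu_k\le\gamma$, each marginal of
$\nu_k$ is at most $\mu/t_k$, and so $\hat\nu_k\le t_k^{-N}\mu_N$. Together with
(ii), this gives $\gamma^\delta\le L\mu_N$ for the finite constant
$L=2N/p+\sum_kt_k^{1-N}$. Now apply Lemma \ref{lem:entropy}.
\end{proof}

\subsection{Convergence of the approximations and of their cost}

\begin{lemma}\label{lem:convergence}
As $\delta\to0$, we have $\gamma^\delta\to\gamma$ and
$\limsup C_0[\gamma^\delta]\le C_0[\gamma]$.
\end{lemma}

\begin{proof}
Let $\varphi$ be either the cost $c$ or a bounded symmetric $1$-Lipschitz
function on $X^N$. In both cases $\varphi$ is symmetric, lies in $L^1(\gamma)$,
and oscillates by at most $\delta$ on each $Q_k$. Moreover, $\varphi\le M$
outside $D_r$ for a constant $M\ge0$ that does not depend on $\delta$. By
\eqref{eq:old}, \eqref{eq:new} and (ii),
\begin{align*}
\int\varphi\,\d\gamma^\delta-\int\varphi\,\d\gamma
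&=\sum_kt_k\Big(\int\varphi\,\d\hat\nu_k-\int\varphi\,\d\nu_k\Big)
+\int\varphi\,\d\beta-\int\varphi\,\d\alpha\\
&\le\delta+MN\delta+\int|\varphi|\,\d\alpha .
\end{align*}
Since $\alpha\le\gamma$ and $\alpha(X^N)\le N\delta$, the last integral is at
most $N\sqrt\delta+\int_{\{|\varphi|>1/\sqrt\delta\}}|\varphi|\,\d\gamma$, which
tends to zero. Hence
\[
\limsup_{\delta\to0}\int\varphi\,\d\gamma^\delta\le\int\varphi\,\d\gamma .
\]
For $\varphi=c$ this is the second claim. Applied to $\pm\varphi$, it shows that
$\int\varphi\,\d\gamma^\delta\to\int\varphi\,\d\gamma$ for all bounded symmetric
Lipschitz functions. The symmetry of $\varphi$ can be dropped, because averaging
$\varphi$ over the permutations of the coordinates changes neither integral. The
portmanteau theorem now gives $\gamma^\delta\to\gamma$.
\end{proof}

\subsection{Proof of condition (II)}
If $\mathcal C[\gamma]=+\infty$, take $\gamma_n=\gamma$. Otherwise the
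construction of Section \ref{sec:construction} applies. Put $\delta_k=p/(2Nk)$
for $k\ge1$. By Lemma \ref{lem:admissible} and since $\tau_n\to0$, there are
integers $n_1<n_2<\cdots$ such that $\tau_nE[\gamma^{\delta_k}]\le1/k$ whenever
$n\ge n_k$. Let $\gamma_n=\gamma^{\delta_k}$ for $n_k\le n<n_{k+1}$, and
$\gamma_n=\gamma$ for $n<n_1$. Then
\[
\mathcal C_n[\gamma_n]\le C_0[\gamma^{\delta_k}]+\frac1k
\qquad\text{for }n_k\le n<n_{k+1},
\]
and (II) follows from Lemma \ref{lem:convergence}. This completes the proof of
Theorem \ref{thm:main}.\qed

\begin{remark}
The entropy entered only through Lemma \ref{lem:entropy}. The theorem therefore
holds with $E$ replaced by any functional on $\Pisym(\rho)$ that is bounded from
below and is finite on the couplings with bounded density with respect to
$\mu_N$. An example is the quadratic regularizer
$\int(\d\gamma/\d\mu_N)^2\,\d\mu_N$.
\end{remark}

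\begin{thebibliography}{9}

\bibitem{BDK}
C. Brizzi, L. De Pascale and A. Kausamo,
\emph{A regularized transportation cost stemming from entropic approximation},
arXiv:2501.03906 (2025).

\bibitem{BCD}
G. Buttazzo, T. Champion and L. De Pascale,
\emph{Continuity and estimates for multimarginal optimal transportation problems
with singular costs}, Appl. Math. Optim. 78 (2018), 185--200; arXiv:1608.08780.

\bibitem{CDPS}
G. Carlier, V. Duval, G. Peyr\'e and B. Schmitzer,
\emph{Convergence of entropic schemes for optimal transport and gradient flows},
SIAM J. Math. Anal. 49 (2017), 1385--1418.

\bibitem{DeP}
L. De Pascale,
\emph{Optimal transport with Coulomb cost. Approximation and duality},
ESAIM Math. Model. Numer. Anal. 49 (2015), 1643--1657; arXiv:1503.07063.

\bibitem{GKRdual}
A. Gerolin, A. Kausamo and T. Rajala,
\emph{Duality theory for multi-marginal optimal transport with repulsive costs
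in metric spaces}, arXiv:1805.00880 (2018).

\bibitem{GKR}
A. Gerolin, A. Kausamo and T. Rajala,
\emph{Multi-marginal Entropy-Transport with repulsive cost},
arXiv:1907.07900 (2019).

\bibitem{Leo}
C. L\'eonard,
\emph{From the Schr\"odinger problem to the Monge--Kantorovich problem},
J. Funct. Anal. 262 (2012), 1879--1920.

\bibitem{Mik}
T. Mikami,
\emph{Monge's problem with a quadratic cost by the zero-noise limit of $h$-path
processes}, Probab. Theory Related Fields 129 (2004), 245--260.

\bibitem{Nutz}
M. Nutz,
\emph{Introduction to Entropic Optimal Transport},
lecture notes, Columbia University, version of December 5, 2022.

\end{thebibliography}

\end{document}
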